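\documentclass{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{Tight Guarantees for Zone Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergemann, Castro and Weintraub showed that when market segments have concave
profit functions on a common support, one price earns half the profit of
third-degree price discrimination. We study a seller who may use {\em $k$
prices} and assign each segment to one of them. We find that the worst-case
fraction is exactly $1-\frac{1}{2k}$ for every $k$. We also determine the
exact fraction, for every $k$, when the segments have different costs and
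different supports. A random price list chosen without seeing the demand
curves attains these guarantees, and the matching worst-case markets are built
from a martingale. When $d$ products share the same zones, the gain over one
half falls to order $\sqrt{(\log k)/d}$.
\end{abstract}

\section{Introduction}
A firm that serves many local markets seldom gives each of them its own price.
Retail chains charge nearly uniform prices across very different stores
\citep{DG19}, or sort their stores into a few pricing zones \citep{AW19}. The
worst-case cost of a single price is well understood. Much less is known about
what a second, third or tenth price recovers, except for particular families
of demand curves. This paper gives the exact answer for concave profits.

\paragraph{The questions.}
A monopolist faces several segments, each with its own demand curve. She writes
down a list of $k$ prices and charges each segment one price from the list.
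What fraction of the profit from unrestricted discrimination can she be sure
of, however many segments there are? We ask this for one product with common
support, for one product with unequal supports, and for many products.

\begin{definition}
A {\em segment} has a marginal cost $c$, a choke price $b>c$, and a
nonincreasing demand $D\ge0$ that vanishes above $b$. Its profit
$R(p)=(p-c)D(p)$ is continuous, concave and not identically zero on $[c,b]$.
A {\em market} is a finite set of segments. The seller may leave a segment
unserved, so with $R^+=\max(R,0)$ her profits from $k$ prices and from
unrestricted discrimination are
\[
\Pi_k=\sup_{|P|\le k}\ \sum_i\max_{p\in P}R_i^+(p),
\qquad
\Pi_\infty=\sum_i\max_pR_i(p).
\]
\end{definition}

\begin{definition}
Let costs range over $[\underline c,\bar c]$ and choke prices over
$[\underline b,\bar b]$, where $\bar c<\underline b$. The {\em spreads} of
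these ranges are
\[
H=\frac{\bar b-\bar c}{\underline b-\bar c},\qquad
J=\frac{\underline b-\underline c}{\underline b-\bar c}.
\]
We write $\rho_k(H,J)$ for the infimum of $\Pi_k/\Pi_\infty$ over all markets
within these ranges. The case $H=J=1$ is called {\em common support}.
\end{definition}

\begin{definition}
In a {\em $d$-product market}, a segment's profit is the sum of $d$ profit
functions, one for each product, and each product has common support across
segments. The seller lists $k$ price vectors and assigns one to each segment.
We write $\rho_{k,d}$ for the worst-case ratio of her profit to the profit
from unrestricted discrimination.
\end{definition}

\paragraph{The one-price benchmark.}
The starting point is the following result.

\begin{proposition}[\citealp{BCW22}]
$\rho_1(1,1)=1/2$.
\end{proposition}

\noindent The same paper shows that no positive constant survives if either
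concavity or common support is simply dropped. It is natural to ask how the
constant improves with more prices, and how it degrades as the supports move
apart. To our knowledge the exact value of $\rho_k(H,J)$ was not known in any
other case.

\paragraph{Our results.}
In the worst case the loss falls like $1/k$ and grows only logarithmically
with the spreads. The guarantees come from short averaging arguments. Most of
the work goes into showing that they cannot be improved, even by a seller who
knows every demand curve.

\paragraph{1. One product with common support.}
For every $k$ we have $\rho_k(1,1)=1-\frac1{2k}$
(Theorem~\ref{thm:common}). Thus two prices secure $75\%$ and five secure
$90\%$. For one price the worst case has two segments. For $k\ge2$ the
worst-case distribution of monopoly prices is unique, and it has infinitely
many atoms, dense in the price range (Proposition~\ref{prop:unique}).

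\paragraph{2. One product with unequal supports.}
For all $k$, $H$ and $J$, the ratio $\rho_k(H,J)$ is the root of one equation
involving a linear delay differential equation (Theorem~\ref{thm:general}).
In particular (Corollary~\ref{cor:formulas}),
\[
\rho_1(H,J)=\frac1{2+\ln(HJ)},\qquad
\rho_k(H,J)\ge1-\frac{1+\ln(HJ)}{2k},
\]
and for fixed spreads the second bound is tight up to $O(1/k^2)$.

\paragraph{3. Many products.}
For $2\le k\le2^d$ we have $\rho_{k,d}=\frac12+\Theta(\sqrt{(\log k)/d})$
(Theorem~\ref{thm:many}). A fixed improvement on one half therefore takes
exponentially many zones. This result is tight only up to the constant in the
second term.

\subsection{Related Work}

\paragraph{One price against many.}
The closest work is that of \citet{BCW22}. We use their reduction of a concave
profit function to the triangle beneath it. \citet{MS06} bound the gain from
discrimination in terms of the number of segments. \citet{GB24} give
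guarantees for multiproduct pricing that are logarithmic in the dispersion of
the personalized prices. \citet{EGH21} bound the value of personalized pricing
using statistics of the value distribution.

\paragraph{Short price lists.}
\citet{GT19} analyze limited price menus for linear, log-linear and logit
demand. \citet{JL26} study short price lists for buyers with budgets and a
limited stock. They find the worst-case ratio for one and for two prices, and
bound it for longer lists. In their model a buyer pays nothing at a price
above his value. In ours a price can usefully be rounded in either direction,
and the constants are different.

\paragraph{Techniques we borrow.}
That a uniformly random point earns half the maximum of a nonnegative concave
function is familiar from single-sample pricing \citep{DRY15}. Price densities
proportional to $1/p$ are standard in robust pricing \citep{EM10}. Our random
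lists are systematic samples \citep{Madow49}. Fact~\ref{fact:cover} is the
Lagrangian bound for facility location of \citet{CFN77}. The martingale in
Lemma~\ref{lem:tile} comes from the learning models studied by
\citet{Karlin53}, and we track it through its potential function, as in
\citet{CW76}. Our contribution is to use this martingale to construct markets
on which the Lagrangian bound meets the guarantee.

\paragraph{Organization.}
Section~\ref{sec:prelim} replaces markets by measures on monopoly prices.
Sections~\ref{sec:common}, \ref{sec:general} and~\ref{sec:many} treat the
three settings in turn, and Section~\ref{sec:open} lists some open questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Normalization.}
An increasing affine change of the price scale preserves all ratios. We
therefore take $\bar c=0$ and $\underline b=1$. Costs then lie in $[1-J,0]$
and choke prices in $[1,H]$. Every monopoly price lies in $A=[1-J,H]$.

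\paragraph{Envelopes.}
For $a\in A$ define
\[
\phi_a(p)=
\begin{cases}
\min\left\{\frac pa,\frac{1-p}{1-a}\right\}\,\mathbf 1\{0\le p\le1\}
 &\text{if }0<a<1,\\[3pt]
\frac pa\,\mathbf 1\{0\le p\le a\}&\text{if }a\ge1,\\[3pt]
\frac{1-p}{1-a}\,\mathbf 1\{a\le p\le1\}&\text{if }a\le0.
\end{cases}
\]
Note the symmetry $\phi_{1-a}(1-p)=\phi_a(p)$. A segment's profit is concave
and nonnegative on an interval containing $0$, $1$ and its monopoly price
$a$. Hence
\begin{equation}\label{eq:envelope}
R^+(p)\ge R(a)\,\phi_a(p)\qquad\text{for all }p.
\end{equation}
For $a,t\in[0,1]$ we have
\begin{equation}\label{eq:level}
\{p\in[0,1]:\phi_a(p)\ge t\}=[ta,\ ta+1-t].
\end{equation}
So if $p$ is uniform on $[0,1]$, then $\phi_a(p)$ is also uniform on $[0,1]$.

\paragraph{Measures as markets.}
For a finite measure $\mu$ on $A$ let
\[
W_k(\mu)=\sup_{|P|\le k}\int\max_{p\in P}\phi_a(p)\,\mu(da).
\]
We think of $\mu(da)$ as the monopoly profit of the segments with monopoly
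price $a$.

\begin{lemma}\label{lem:market}
For every nonzero finite measure $\mu$ on $A$, we have
$\rho_k(H,J)\le W_k(\mu)/\mu(A)$.
\end{lemma}
\begin{proof}
Fix a small $\epsilon>0$. Discard intervals $(0,\eta)$ and $(1-\eta,1)$ of
total mass at most $\epsilon$. Cut each of the three remaining intervals into
finitely many short cells, and move the mass of each cell to a point $a'$ such
that $\phi_{a'}\le(1+\epsilon)\phi_a$ for all $a$ in the cell. The left
endpoint of the cell works in $[1,H]$, the right endpoint works in $[1-J,0]$,
and any point of the cell works in $[\eta,1-\eta]$.

Now turn an atom of mass $w$ at $a'$ into a segment. If $a'>0$, use cost $0$,
choke price $\max(1,a')$ and demand $w\phi_{a'}(p)/p$. Then
$R^+=w\phi_{a'}$. If $a'\le0$, use cost $a'$, choke price $1$ and demand
$w\min\{1/\epsilon,\ \phi_{a'}(p)/(p-a')\}$. Then $R^+\le w\phi_{a'}$ and
$R(a'+\epsilon)\ge(1-\epsilon)w$. In both cases we extend demand as a constant
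at and below cost. Demand is nonincreasing, and profit is continuous and
concave between the cost and the choke price. The resulting market has
$\Pi_k\le(1+\epsilon)W_k(\mu)$ and
$\Pi_\infty\ge(1-\epsilon)(\mu(A)-\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\paragraph{Caps.}
Given measurable heights $h(a)\in[0,1]$, the {\em cap} of $a$ is the part of
its envelope above that height:
\[
\tau_a(p)=(\phi_a(p)-h(a))_+ .
\]

\section{One product with common support}
\label{sec:common}
Two elementary facts, one for each direction of the bound, are used here and
in the next section.

\begin{fact}[Random shift]\label{fact:shift}
Let $f\ge0$ be measurable on $[0,k]$, let $I\subseteq[0,k]$ be an interval of
length at most $1$, and let $s$ be uniform on $[0,1]$. Then
$\E\max_{0\le j<k}f(s+j)\ge\int_If$.
\end{fact}
\noindent Almost surely at most one of the points $s+j$ lies in $I$. The
maximum is then at least $\sum_jf(s+j)\mathbf 1\{s+j\in I\}$, whose mean is
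$\int_If$.

\begin{fact}[Covering bound]\label{fact:cover}
For any heights,
$W_k(\mu)\le\int h(a)\,\mu(da)+k\sup_p\int\tau_a(p)\,\mu(da)$.
\end{fact}
\noindent This follows by integrating
$\max_{p\in P}\phi_a(p)\le h(a)+\sum_{p\in P}\tau_a(p)$.

\subsection{Building an envelope from caps}
Fact~\ref{fact:cover} suggests looking for a measure whose caps add up to a
constant, so that no price is better than another. The next lemma is the tool
for this.

\begin{lemma}\label{lem:tile}
Let the heights equal a constant $h\in[0,1)$ on $[0,1]$. For each $a\in(0,1)$
there is a measure $\kappa_a$ on $(0,1)$, of total mass $(1-h)^{-2}$ and
depending measurably on $a$, such that
\[
\int\tau_x(p)\,\kappa_a(dx)=\phi_a(p)\qquad\text{for all }p.
\]
\end{lemma}
\begin{proof}
Both sides vanish outside $[0,1]$, so fix $p\in[0,1]$. Start a Markov chain at
$X_0=a$. From $x$ it moves to $hx+1-h$ with probability $x$, and to $hx$
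otherwise. This is a martingale in $[0,1]$ whose step from $x$ has variance
$(1-h)^2x(1-x)$. Therefore
\begin{equation}\label{eq:decay}
\E[X_n(1-X_n)]=a(1-a)\bigl(1-(1-h)^2\bigr)^n .
\end{equation}

\paragraph{Each step removes one cap.}
Let $G(x)=\min(x,p)-xp=x(1-x)\phi_x(p)$. We claim that
\begin{equation}\label{eq:step}
G(x)-\E[G(X_{n+1})\mid X_n=x]=x(1-x)\,\tau_x(p).
\end{equation}
By the martingale property, the left side equals
\[
\min(x,p)-x\min(hx+1-h,\,p)-(1-x)\min(hx,\,p).
\]
This is $(1-x)(p-hx)$ when $hx\le p\le x$. It is $x\,(1-p-h(1-x))$ when
$x\le p\le hx+1-h$, and it is zero otherwise. In each case it equals the right
side of~\eqref{eq:step}.

\paragraph{Summing over the steps.}
Since $0\le G(x)\le x(1-x)$, equation~\eqref{eq:decay} gives
$\E\,G(X_n)\to0$. Summing~\eqref{eq:step} over $n$ yields
\[
a(1-a)\phi_a(p)=\sum_{n\ge0}\E\bigl[X_n(1-X_n)\,\tau_{X_n}(p)\bigr].
\]
So we may take
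$\kappa_a=\frac1{a(1-a)}\sum_{n\ge0}\E[X_n(1-X_n)\,\delta_{X_n}]$, where
$\delta_x$ is the unit mass at $x$. Its total mass is $(1-h)^{-2}$
by~\eqref{eq:decay}.
\end{proof}

\subsection{The exact ratio}

\begin{theorem}\label{thm:common}
For every $k\ge1$, $\rho_k(1,1)=1-\frac1{2k}$. The list
$\{(s+j)/k:0\le j<k\}$, with $s$ uniform on $[0,1]$, earns at least this
fraction of every segment's monopoly profit in expectation.
\end{theorem}
\begin{proof}
Take the constant height $h=1-1/k$.

\paragraph{The guarantee.}
By~\eqref{eq:level}, the prices in $[0,1]$ at which $\phi_a\ge h$ form an
interval of length $1/k$, and the average of $\phi_a$ over it is $(1+h)/2$.
Apply Fact~\ref{fact:shift} to $f(x)=\phi_a(x/k)$. The best listed price has
expected envelope value at least $(1+h)/2=1-\frac1{2k}$.
By~\eqref{eq:envelope} this proves the second assertion. Summing over
segments shows that some shift earns at least $(1-\frac1{2k})\Pi_\infty$.

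\paragraph{The worst case.}
Define
\begin{equation}\label{eq:mustar}
\mu^*=\delta_0+\delta_1+\frac{k-1}{k^2}\bigl(\kappa_{1/k}+\kappa_{h}\bigr),
\end{equation}
omitting the last term when $k=1$. By Lemma~\ref{lem:tile} its total mass is
$2+2(k-1)=2k$, and for $p\in[0,1]$,
\[
\int\tau_a(p)\,\mu^*(da)
=\Bigl(\frac1k-p\Bigr)_++(p-h)_+
+\Bigl[\min\Bigl(p,\frac1k\Bigr)-\frac pk\Bigr]
+\bigl[\min(p,h)-hp\bigr]=\frac1k .
\]
Outside $[0,1]$ the integral is zero. Fact~\ref{fact:cover} gives
$W_k(\mu^*)\le2kh+1=2k-1$, and Lemma~\ref{lem:market} completes the proof.
\end{proof}

For $k=2$ the measure $\mu^*$ puts mass $1$ at each of $0$ and $1$, mass
$\frac12$ at $\frac12$, mass $\frac3{16}$ at each of $\frac14$ and $\frac34$,
and so on through the dyadic rationals. For every $k\ge2$ its atoms are dense,
because the two moves of the chain are contractions whose images cover
$[0,1]$. No simpler measure will do.

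\begin{proposition}\label{prop:unique}
Let $k\ge2$. If a finite measure $\mu$ on $[0,1]$ satisfies
$W_k(\mu)=(1-\frac1{2k})\mu([0,1])$, then it is a multiple of $\mu^*$.
\end{proposition}
\begin{proof}
Keep $h=1-1/k$ and let $\Lambda(p)=\int\tau_a(p)\,\mu(da)$. The slope of
$\phi_a$ at $p$ is at most $\max\{1/p,1/(1-p)\}$ in absolute value, whatever
$a$ is. So $\Lambda$ is locally Lipschitz on $(0,1)$. It is continuous on
$[0,1]$ by bounded convergence.

\paragraph{The caps add up to a constant.}
Call $[ha,ha+1/k]$ the window of $a$. For $0<s<1$, a window contains either
exactly one point of the shifted list $P$, or exactly two, at its endpoints.
Hence
\begin{equation}\label{eq:exact}
\max_{p\in P}\phi_a(p)=h+\sum_{p\in P}\tau_a(p)\qquad\text{for all }a.
\end{equation}
The mean profit of the shifted lists is at least $W_k(\mu)$, so almost all of
them are optimal. For almost every $s$, moreover, $\Lambda$ is differentiable
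at the listed prices, and no listed price is an endpoint of the window of an
atom of $\mu$. Fix such an $s$ and move one listed price from $p$ to
$p+\epsilon$. Identity~\eqref{eq:exact} can now fail only for those $a$ whose
window has an endpoint within $|\epsilon|$ of $p$. These have mass $o(1)$, and
for each of them the error is uniformly $O(|\epsilon|)$. Profit therefore
changes by $\epsilon\Lambda'(p)+o(|\epsilon|)$, which forces $\Lambda'(p)=0$.
Thus $\Lambda'=0$ almost everywhere and $\Lambda$ is constant.

\paragraph{The caps determine the measure.}
Subtracting a multiple of $\mu^*$ from $\mu$ gives a signed measure $\sigma$
with $\int\tau_a(p)\,\sigma(da)=0$ for all $p$. For $z\in[0,1]$ and $j\ge0$,
\[
\tau_a(ha+(1-h)z)=(1-h)\phi_a(z),\qquad
\int_0^1z^j\phi_a(z)\,dz=\frac{1+a+\dots+a^j}{(j+1)(j+2)} .
\]
It follows that $\int_0^1p^n\tau_a(p)\,dp$ is a polynomial in $a$ of degree
exactly $n$. Each of these polynomials integrates to zero against $\sigma$, so
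all moments of $\sigma$ vanish and $\sigma=0$.
\end{proof}

\begin{remark}
A list that is both deterministic and chosen without seeing demand guarantees
only $1-\frac1{k+1}$. Indeed, add $0$ and $1$ to the list and let $p<p'$ be
consecutive points. Over $a\in[p,p']$, the smallest value of the best listed
price is $1-(p'-p)$, attained at $a=p/(p+1-p')$. The longest gap is at least
$\frac1{k+1}$, with equality for equal spacing. So for large $k$, randomizing
halves the loss, and seeing the demand curves adds nothing further in the
worst case.
\end{remark}

\section{One product with unequal supports}
\label{sec:general}
We now ask how many prices are needed to reach a target ratio $\rho\in(0,1)$.
The answer is a sum of three terms, for the prices inside, above and below the
common range $[0,1]$. The first term is the number $\lambda>0$ defined by
\begin{equation}\label{eq:lambda}
\int_0^1(1-t/\lambda)_+\,dt=\rho .
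\end{equation}
Explicitly, $\lambda=2\rho$ if $\rho\le\frac12$, and
$\lambda=\frac1{2(1-\rho)}$ otherwise. For the other two terms, let $T$ be the
continuous function with
\[
T(x)=(1+x/\lambda)_+\quad(x\le0),\qquad
\rho\,T'(x)=T(x)-T(x-1)\quad(x>0).
\]
It is obtained by solving a linear equation on each unit interval in turn.
By~\eqref{eq:lambda} it satisfies
\begin{equation}\label{eq:delay}
\int_{x-1}^xT(y)\,dy=\rho\,T(x)\qquad(x\ge0).
\end{equation}
There can be no first point $x\ge0$ with $T(x)\le T(x-1)$, because $T$ would
be strictly increasing on $[-\lambda,x]$. So $T$ is strictly increasing on
$[-\lambda,\infty)$. Then~\eqref{eq:delay} gives, for $x>0$,
\begin{equation}\label{eq:growth}
T(x-1)\le\rho\,T(x),\qquad T'(x)\ge\frac{1-\rho}\rho\,T(x).
\end{equation}
In particular $T^{-1}(H)$ is well defined, and it lies between $0$ and
$\frac\rho{1-\rho}\ln H$.

\begin{theorem}\label{thm:general}
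For all $k\ge1$ and $H,J\ge1$, the ratio $\rho_k(H,J)$ is the unique
$\rho\in(0,1)$ for which
\begin{equation}\label{eq:main}
\lambda+T^{-1}(H)+T^{-1}(J)=k .
\end{equation}
A random list depending only on $k$, $H$ and $J$ earns at least this fraction
of every segment's monopoly profit in expectation.
\end{theorem}
\begin{proof}
The left side of~\eqref{eq:main} is continuous in $\rho$. It tends to $0$ as
$\rho\to0$ and to infinity as $\rho\to1$, so a root exists. We fix any root
$\rho$ and show that it equals $\rho_k(H,J)$. This also proves uniqueness.

\paragraph{The list and the heights.}
Let $x_0=T^{-1}(J)$ and $x_1=x_0+\lambda$. Define an increasing bijection
$Q:[0,k]\to A$ by
\[
Q(x)=1-T(x_0-x)\quad(x\le x_1),\qquad Q(x)=T(x-x_1)\quad(x\ge x_0).
\]
On $[x_0,x_1]$ both formulas give $(x-x_0)/\lambda$. The list is
$\{Q(s+j):0\le j<k\}$, with $s$ uniform on $[0,1]$.

On $[0,1]$ use the constant height $h=(1-1/\lambda)_+$. For $a=T(y)\ge1$ put
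$h(a)=T(y-1)/T(y)$, and for $a=1-T(y)\le0$ use the same formula. These
definitions agree at $a=0$ and $a=1$. Let
\[
I_a=\{x\in[0,k]:\phi_a(Q(x))>h(a)\}.
\]

\paragraph{Claim: $I_a$ is an interval of length at most $1$, its length is
$1$ if $h(a)>0$, and $\int_{I_a}\phi_a(Q(x))\,dx=\rho$.}
For $a\in[0,1]$, equation~\eqref{eq:level} shows that $I_a$ has length
$\lambda(1-h)=\min(\lambda,1)$, and that the integral is
$\lambda(1-h^2)/2=\rho$.

For $a=T(y)\ge1$, we have $\phi_a(Q(x))=T(x-x_1)/T(y)$ if $x\le x_1+y$, and
$\phi_a(Q(x))=0$ otherwise. So $I_a$ is given by
$\max(y-1,-\lambda)<x-x_1\le y$. Its length is $1$ when $T(y-1)>0$, and the
integral is $\rho$ by~\eqref{eq:delay}. The case $a\le0$ is symmetric. This
proves the claim.

\paragraph{The guarantee.}
The claim, Fact~\ref{fact:shift} and~\eqref{eq:envelope} show that the list
earns at least $\rho$ times each segment's monopoly profit in expectation.
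Hence $\rho_k(H,J)\ge\rho$. The claim also gives
\begin{equation}\label{eq:equalize}
h(a)+\int_0^k\tau_a(Q(x))\,dx=\rho\qquad\text{for all }a\in A.
\end{equation}

\paragraph{It suffices to make the caps add up to one.}
Suppose a finite measure $\mu$ on $A$ satisfies
\begin{equation}\label{eq:unity}
\int\tau_a(p)\,\mu(da)=1\qquad\text{for all }p\in A.
\end{equation}
Integrating~\eqref{eq:equalize} gives $\int h(a)\,\mu(da)+k=\rho\,\mu(A)$. All
caps vanish outside $A$, so Fact~\ref{fact:cover} gives
$W_k(\mu)\le\rho\,\mu(A)$. Lemma~\ref{lem:market} then gives
$\rho_k(H,J)\le\rho$. We build $\mu$ in three pieces.

\paragraph{The piece above the common range.}
For $a\in[1,H]$ let $\ell(a)=a\,h(a)$, so that
\[
\tau_a(p)=\frac{(p-\ell(a))_+}{a}\,\mathbf 1\{p\le a\}.
\]
By~\eqref{eq:growth} we have $\ell(a)\ge0$ and $a-\ell(a)\ge1-\rho$. Let $\nu$
consist of an atom of mass $1/(H-\ell(H))$ at $H$, together with a density $n$
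on $[1,H)$ that solves
\begin{equation}\label{eq:volterra}
(t-\ell(t))\,n(t)=\nu\{a\ge t:\ell(a)<t\}.
\end{equation}
This is a linear Volterra equation for $n$ whose kernel and forcing term are
bounded and nonnegative. Successive approximation therefore gives a bounded
nonnegative solution. Put $\mu_+(da)=a\,\nu(da)$ and
$\Lambda_+(p)=\int\tau_a(p)\,\mu_+(da)$.

For $p\le a$ we can write
$(p-\ell(a))_+=(a-\ell(a))-\int_p^a\mathbf 1\{\ell(a)<t\}\,dt$. So for
$p\in[1,H]$, Fubini's theorem and~\eqref{eq:volterra} give
\[
\Lambda_+(p)=1+\int_p^H(a-\ell(a))\,n(a)\,da
-\int_p^H\nu\{a\ge t:\ell(a)<t\}\,dt=1 .
\]
For $p\le1$ we have $\Lambda_+(p)=\int(p-\ell(a))_+\,\nu(da)$. This is convex
and Lipschitz, and it vanishes for $p\le0$.

\paragraph{The piece below the common range.}
By symmetry there is a finite measure $\mu_-$ on $[1-J,0]$ whose cap sum
$\Lambda_-$ equals $1$ on $[1-J,0]$, is convex and Lipschitz on $[0,1]$, and
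vanishes for $p\ge1$.

\paragraph{The piece inside the common range.}
The remainder $g=1-\Lambda_+-\Lambda_-$ vanishes on $A\setminus(0,1)$, and it
is concave and Lipschitz on $[0,1]$. Its distributional second derivative on
$(0,1)$ is $-\pi$ for a finite measure $\pi\ge0$. The function
$a(1-a)\phi_a(p)$ is the Green's function of $[0,1]$, so
\[
g(p)=\int_{(0,1)}a(1-a)\,\phi_a(p)\,\pi(da).
\]
By Lemma~\ref{lem:tile}, the measure $\mu_0=\int a(1-a)\,\kappa_a\,\pi(da)$ is
finite and its caps add up to $g$. Thus $\mu=\mu_++\mu_-+\mu_0$
satisfies~\eqref{eq:unity}.
\end{proof}

\begin{corollary}\label{cor:formulas}
Let $L=1+\ln(HJ)$. Then $\rho_1(H,J)=1/(1+L)$, and for every $k$,
\[
1-\frac L{2k}\ \le\ \rho_k(H,J)\ \le\ \frac{1-e^{-L/(k+2)}}{L/(k+2)} .
\]
\end{corollary}
\begin{proof}
For $k=1$ take $\rho=1/(1+L)\le\frac12$, so that $\lambda=2\rho$. On
$[0,1-\lambda]$ the delayed term vanishes and $T(x)=e^{x/\rho}$. The numbers
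$\rho\ln H$ and $\rho\ln J$ lie in this interval, so they are $T^{-1}(H)$ and
$T^{-1}(J)$. Hence~\eqref{eq:main} holds.

For general $k$ let $\rho=\rho_k(H,J)$. We compare $T$ with simpler functions.
Suppose $S$ is continuous, $S\le T$ on $[-1,0]$, and
$\rho S(x)\le\int_{x-1}^xS$ for $x\ge0$. Then
$(S-T)_+(x)\le\rho^{-1}\int_0^x(S-T)_+$, so $S\le T$ on $[0,\infty)$ by
Gr\"onwall's inequality. The same holds with the inequalities reversed.

\paragraph{Lower bound.}
Let $S=T$ for $x\le0$ and $S(x)=e^{x/\lambda}$ for $x\ge0$. This function is
convex and nonnegative, so $S(x-t)\ge S(x)(1-t/\lambda)_+$ for $x,t\ge0$.
By~\eqref{eq:lambda} the comparison applies, and $T^{-1}(H)\le\lambda\ln H$.
The same holds for $J$, so~\eqref{eq:main} gives $k\le\lambda L$. Finally,
\eqref{eq:lambda} gives $\rho\ge1-\frac1{2\lambda}\ge1-\frac L{2k}$.

\paragraph{Upper bound.}
Choose $\gamma>0$ with $\int_0^1e^{-\gamma t}\,dt=\rho$. Since
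$(1-t/\lambda)_+\le e^{-t/\lambda}$, we have $\gamma\ge1/\lambda$. The function
$e^{\gamma(x+1)}$ solves~\eqref{eq:delay} and dominates $T$ on $[-1,0]$. Hence
$T^{-1}(H)\ge\gamma^{-1}\ln H-1$, and likewise for $J$. Now~\eqref{eq:main}
gives $k\ge L/\gamma-2$, that is, $\gamma\ge L/(k+2)$. The bound follows
because $\int_0^1e^{-\gamma t}\,dt$ decreases in $\gamma$.
\end{proof}

\section{Many products}
\label{sec:many}
If every product could have its own zones, Theorem~\ref{thm:common} would
apply product by product. When the products share their zones, most of that
gain can be lost.

\begin{theorem}\label{thm:many}
For $2\le k\le2^d$,
\[
\frac12+\frac1{12}\sqrt{\frac{\lfloor\log_2k\rfloor}d}
\ \le\ \rho_{k,d}\ \le\ \frac12+\sqrt{\frac{\ln k}{2d}} .
\]
\end{theorem}
\begin{proof}
Normalize the support of each product to $[0,1]$.

\paragraph{The guarantee.}
Let $r=\lfloor\log_2k\rfloor\le d$, and split the products into $r$ blocks of
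at most $2d/r$ products each. For each block draw two independent, uniformly
random price vectors. List all $2^r\le k$ ways of choosing one vector per
block. Each segment can then take the better vector in every block.

Fix a segment and a block. Let $w_j$ be the segment's monopoly profit on
product $j$ of the block, and let $w=\sum_jw_j$. By~\eqref{eq:envelope}
and~\eqref{eq:level}, the two vectors earn at least $\sum_jw_jU_j$ and
$\sum_jw_jU_j'$, where the $U_j$ and $U_j'$ are independent and uniform on
$[0,1]$. The larger of these two sums has mean
\[
\frac w2+\frac12\,\E\Bigl|\sum_jw_j(U_j-U_j')\Bigr| .
\]
The signs $\varepsilon_j$ of the differences are uniform and independent of
their absolute values, which have mean $1/3$. We condition on the signs and
use Jensen's inequality. We then use Khintchine's inequality in the form
$\E|\sum_jw_j\varepsilon_j|\ge(\frac12\sum_jw_j^2)^{1/2}$ \citep{Szarek76},
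followed by Cauchy--Schwarz:
\[
\E\Bigl|\sum_jw_j(U_j-U_j')\Bigr|
\ge\frac1{3\sqrt2}\Bigl(\sum_jw_j^2\Bigr)^{1/2}
\ge\frac w6\sqrt{\frac rd}.
\]
Summing over blocks and segments gives the lower bound.

\paragraph{The worst case.}
Take one segment for each $a\in\{0,1\}^d$, with profit
$\sum_j\phi_{a_j}(p_j)$. As in Lemma~\ref{lem:market}, these profits can be
approximated from below by those of valid segments whose monopoly profits tend
to $d$. We may restrict the list to $[0,1]^d$. For a fixed price vector and a
uniformly random segment, the $d$ terms of the profit are independent, lie in
$[0,1]$ and have mean $1/2$. So the profit $Y$ satisfies
$\E e^{t(Y-d/2)}\le e^{dt^2/8}$ by Hoeffding's lemma. For any $k$ price vectors
and any $t>0$, the best of the $k$ profits therefore has mean at most
$\frac d2+\frac{\ln k}t+\frac{dt}8$. Minimizing over $t$ and dividing by $d$
gives the upper bound.
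\end{proof}

\section{Directions for further research}
\label{sec:open}
Our worst cases use arbitrarily many segments, and
Proposition~\ref{prop:unique} shows why. It would be interesting to know the
exact ratio for $k$ prices and a given number of segments. The sharp constant
in Theorem~\ref{thm:many} also remains open. Finally, we have treated the zones
as independent markets. If buyers can travel to a cheaper zone, or if rivals
choose zones of their own, the value of an additional price may be quite
different.

\begin{thebibliography}{99}
\bibitem[Adams and Williams(2019)]{AW19}
B.~Adams and K.~R. Williams. Zone pricing in retail oligopoly.
{\em American Economic Journal: Microeconomics}, 11(1), 2019.

\bibitem[Bergemann et~al.(2022)]{BCW22}
D.~Bergemann, F.~Castro, and G.~Weintraub. Third-degree price discrimination
versus uniform pricing. {\em Games and Economic Behavior}, 131, 2022.

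\bibitem[Chacon and Walsh(1976)]{CW76}
R.~V. Chacon and J.~B. Walsh. One-dimensional potential embedding.
{\em S\'eminaire de Probabilit\'es X}, 1976.

\bibitem[Cornu\'ejols et~al.(1977)]{CFN77}
G.~Cornu\'ejols, M.~L. Fisher, and G.~L. Nemhauser. Location of bank accounts
to optimize float: An analytic study of exact and approximate algorithms.
{\em Management Science}, 23(8), 1977.

\bibitem[DellaVigna and Gentzkow(2019)]{DG19}
S.~DellaVigna and M.~Gentzkow. Uniform pricing in U.S. retail chains.
{\em Quarterly Journal of Economics}, 134(4), 2019.

\bibitem[Dhangwatnotai et~al.(2015)]{DRY15}
P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a
single sample. {\em Games and Economic Behavior}, 91, 2015.

\bibitem[Elmachtoub et~al.(2021)]{EGH21}
A.~N. Elmachtoub, V.~Gupta, and M.~L. Hamilton. The value of personalized
pricing. {\em Management Science}, 67(10), 2021.

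\bibitem[Eren and Maglaras(2010)]{EM10}
S.~S. Eren and C.~Maglaras. Monopoly pricing with limited demand information.
{\em Journal of Revenue and Pricing Management}, 9, 2010.

\bibitem[Gallego and Berbeglia(2024)]{GB24}
G.~Gallego and G.~Berbeglia. Bounds and heuristics for multiproduct pricing.
{\em Management Science}, 70, 2024.

\bibitem[Gallego and Topaloglu(2019)]{GT19}
G.~Gallego and H.~Topaloglu. {\em Revenue Management and Pricing Analytics}.
Springer, 2019.

\bibitem[Jin and Li(2026)]{JL26}
Y.~Jin and Y.~Li. Coarse price discrimination. arXiv:2611.29933, 2026.

\bibitem[Karlin(1953)]{Karlin53}
S.~Karlin. Some random walks arising in learning models I.
{\em Pacific Journal of Mathematics}, 3, 1953.

\bibitem[Madow(1949)]{Madow49}
W.~G. Madow. On the theory of systematic sampling, II.
{\em Annals of Mathematical Statistics}, 20, 1949.

\bibitem[Malueg and Snyder(2006)]{MS06}
D.~A. Malueg and C.~M. Snyder. Bounding the relative profitability of price
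discrimination. {\em International Journal of Industrial Organization}, 24(5),
2006.

\bibitem[Szarek(1976)]{Szarek76}
S.~J. Szarek. On the best constants in the Khinchin inequality.
{\em Studia Mathematica}, 58, 1976.
\end{thebibliography}
\end{document}
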